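\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{algorithm}{Algorithm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\title{Sharp and mesh-independent error estimates for a numerical scheme for discrete constrained total variation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giga, Sakakibara, Taguchi and Uesaka introduced a time discretization of the spatially discrete total variation flow with values in a compact manifold, and proved that it converges with order $1/2$. We prove order $1$ under the same hypotheses. On a grid of width $h$ the error is at most $C(\tau/h)e^{Ct/h}$, and an example in the sphere shows that only the constants in this bound can be improved. When the exact solution is Lipschitz, we obtain an estimate whose constant does not depend on the mesh. It holds without a step size restriction in one space dimension, and under an arbitrary polynomial relation $\tau^m\le h$ in higher dimensions. The same argument shows that the scheme converges to Lipschitz solutions of the continuum flow.
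\end{abstract}

\section{Introduction}
The subject of this paper is the accuracy of the scheme proposed in \cite{GSTU} for the discrete Giga--Kobayashi (GK) model
\[
 \frac{du}{dt}\in-P_u\,\partial\TV(u).
\]
Here $u(t)$ maps a bounded Lipschitz domain $\Omega\subset\RR^k$ into a compact manifold $M\subset\RR^\ell$ and is constant on each cell of a rectangular partition, $\TV$ is the total variation, and $P_u$ is the projection onto the tangent spaces of $M$. One step of the scheme solves a convex problem in the tangent space and returns to $M$ by the exponential map.

Let $\tau$ be the step size and $u_\tau$ the interpolated numerical solution. The main theorem of \cite{GSTU} is the $L^2$ estimate
\begin{equation}\label{eq:old}
 \|u_\tau(t)-u(t)\|^2\le e^{C_0t}\|u_\tau(0)-u(0)\|^2+te^{C_0t}(C_1\tau+C_2\tau^2).
\end{equation}
It gives the rate $\sqrt\tau$, and on a grid of width $h$ the exponent $C_0$ is of order $h^{-1-k/2}$. The experiments in \cite{GSTU} suggest the rate $\tau$, and convergence as $h\to0$ is left open there. Our aim is to find the true dependence of the error on $\tau$, $h$ and $t$.

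\subsection{Mathematical analysis}
The discrete GK model was introduced in one dimension in \cite{GK}; for higher dimensions see \cite{Ta}. For the continuum flow, Giacomelli, {\L}asica and Moll proved uniqueness of Lipschitz solutions and their local existence on convex domains \cite{GLM1}. On an interval they proved global existence and a pointwise gradient bound \cite{GLM2}. For unconstrained scalar functions, the flow on a rectangular partition solves the total variation flow with $\ell^1$ anisotropy \cite{LMM}. This anisotropic flow is therefore the expected limit of the GK model as well \cite[end of Section 3]{GSTU}.

\subsection{Numerical analysis}
For convex functionals on Hilbert spaces, the implicit Euler method has order one for data of finite slope. This is due to Rulla \cite{Ru}, and Nochetto, Savar\'e and Verdi \cite{NSV} derived it from an a posteriori estimate. Metric versions are given in \cite{AGS}. These results concern exact minimizing movements and do not cover a step taken in the tangent space. In optimization such a step is known as the manifold proximal gradient method \cite{CMSZ}, and it is studied there for its convergence to stationary points. Tangent space schemes for the harmonic map heat flow admit optimal error bounds \cite{BKW}, which rely on uniform parabolicity and smooth solutions. Neither is available for total variation flows. We know of no earlier improvement of \eqref{eq:old}.

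\subsection{Contribution of this paper}
\subsubsection{First-order convergence}
Theorem~\ref{thm:main} gives the rate $\tau$ for every compact $C^2$ target, every partition and every datum. It also lowers the exponent from $h^{-1-k/2}$ to $h^{-1}$. We use the error estimator and the telescoping argument of \cite{NSV}. The additional observation is that this estimator also controls the error due to the constraint.

\subsubsection{Estimates independent of the mesh}
Theorem~\ref{thm:mesh} removes the mesh from the constant when the exact solution is Lipschitz. In one dimension it suffices that the datum is Lipschitz. No gradient bound on the numerical solution is assumed; a Caccioppoli inequality for the scheme takes its place. Theorem~\ref{thm:cont} uses the same inequality to prove convergence to Lipschitz solutions of the continuum flow, with error $O(\sqrt\tau+\sqrt h)$.

\subsubsection{Optimality and limitations}
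Theorem~\ref{thm:sharp} gives a lower bound of the same form as Theorem~\ref{thm:main}. Hence, for general data, the order is exactly one, and convergence is uniform neither in time nor in the mesh. For $k\ge2$, the Lipschitz bound on the exact solution remains a hypothesis in Theorems~\ref{thm:mesh} and~\ref{thm:cont}, and we do not know whether the condition $\tau^m\le h$ can be dropped. We do not claim that the rate $\sqrt h$ is optimal.

\subsection{Organization of this paper}
Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:scheme} recalls the scheme and proves the first-order estimate. Section~\ref{sec:mesh} contains the mesh-independent estimates, and Section~\ref{sec:example} the lower bound. Two geometric lemmas are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}
In Sections~\ref{sec:pre} and~\ref{sec:scheme} and in the appendix, $c$ and $C$ denote positive constants depending only on $M$.

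\subsection{Submanifolds in Euclidean space}
Let $M\subset\RR^\ell$ be a compact $C^2$ submanifold without boundary. The projections $\pi_p$ and $\pi_p^\perp$ onto its tangent and normal spaces satisfy
\begin{equation}\label{eq:CM}
 |\pi_p-\pi_q|\le C|p-q|,\qquad |\pi_p^\perp(p-q)|\le C_M|p-q|^2\qquad(p,q\in M).
\end{equation}
The geodesic $g(s)=\exp_p(sX)$ has speed $|X|$, and its acceleration is normal and bounded by $C|X|^2$. Thus, for $0\le s\le1$ and $q\in M$, both $r=g(s)-p-sX$ and $r=\dot g(s)-X$ satisfy
\begin{equation}\label{eq:geo}
 |r|\le C|X|^2,\qquad |\pi_qr|\le C|X|^2(|X|+|p-q|).
\end{equation}

\begin{lemma}\label{lem:exp}
There is $\delta_0=\delta_0(M)\in(0,1]$ such that, if $X\in T_pM$, $Y\in T_qM$ and $x:=\max(|X|,|Y|)\le\delta_0$, then
\[
 |\exp_pX-\exp_qY|\le|(p+X)-(q+Y)|+Cx^2(|p-q|+|X-Y|).
\]
\end{lemma}
In particular, geodesics are determined by their initial data, and hence depend continuously on them.

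\begin{lemma}\label{lem:normal}
For $p,q,p',q'\in M$ put $d=\max(|p-q|,|p'-q'|)$, $r=\max(|p'-p|,|q'-q|)$ and $\nu=\pi_p^\perp(p'-p)-\pi_q^\perp(q'-q)$. Then $|\nu|\le Cdr$. Moreover, for $|z|\le1$,
\[
 |z\cdot\nu|\le\tfrac12b+Cdr^2,\qquad b:=|p-q|-z\cdot(p-q)+|p'-q'|-z\cdot(p'-q').
\]
\end{lemma}

\subsection{Finite-dimensional Hilbert spaces}
Let $\{\Omega_\alpha\}_{\alpha\in\Delta}$ be a finite rectangular partition of $\Omega$. Let $H_\Delta\subset L^2(\Omega;\RR^\ell)$ consist of the maps $f$ with a constant value $f^\alpha$ on each cell. Its inner product and norm are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The $M$-valued elements form $M_\Delta$. The tangent space $T_uM_\Delta$, the projections $P_u,P_u^\perp$ and the exponential map $\Exp_u$ are defined cell by cell.

An edge is a pair $\gamma=\{\alpha,\beta\}$ of cells whose common face has $(k-1)$-dimensional measure $a_\gamma>0$. We orient each edge and write
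\[
 (Df)^\gamma=f^\beta-f^\alpha,\qquad [f]^\gamma=\max(|f^\alpha|,|f^\beta|),\qquad \int_Eg=\sum_\gamma a_\gamma g^\gamma .
\]
The same notation is used for scalar functions. The partition enters through
\begin{equation}\label{eq:Lambda}
 \Lambda:=\max_\alpha\frac1{|\Omega_\alpha|}\sum_{\gamma\ni\alpha}a_\gamma,\qquad\text{for which}\qquad\int_E[f]\le\Lambda\int_\Omega|f|.
\end{equation}
For cubes of side $h$ we have $\Lambda\le2k/h$.

\subsection{Discrete constrained TV flows}
Put $\TV(f)=\int_E|Df|$. We call an edge function $z$ a \emph{calibration} of $f$ if $|z|\le1$ and $z\cdot Df=|Df|$. The subdifferential $\partial\TV(f)$ consists of those $\zeta\in H_\Delta$ for which some calibration satisfies $\langle\zeta,Y\rangle=\int_Ez\cdot DY$ for all $Y$. In particular $|\zeta|\le\Lambda$ pointwise. The slope of $v\in M_\Delta$ is
\[
 \Sl(v):=\min\{\|P_v\zeta\|:\zeta\in\partial\TV(v)\}\le\Lambda|\Omega|^{1/2}.
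\]

\begin{definition}
A map $u\in W^{1,2}_{\rm loc}([0,\infty);M_\Delta)$ solves the \emph{discrete GK model} if $u'\in-P_u\partial\TV(u)$ for a.e.\ $t$.
\end{definition}
A solution exists for every datum in $M_\Delta$; see \cite{GK,Ta} and \cite[Section 2.3]{GSTU}. For a.e.\ $t$ there is a calibration $z$ of $u(t)$ with
\begin{equation}\label{eq:flow}
 \langle u',Y\rangle+\int_Ez\cdot DY=0\quad(Y\in T_uM_\Delta),\qquad |\pi^\perp_{u^\alpha}z^\gamma|\le C_M|(Du)^\gamma|\quad(\alpha\in\gamma).
\end{equation}
The inequality follows from \eqref{eq:CM} where $Du\ne0$. Where $Du=0$, we replace $z$ by its tangential part, which does not affect the identity. For a.e.\ $t$ we have $Du'=0$ on the edges where $Du=0$. Hence $|Du|'=z\cdot Du'$ on every edge, and $\int_0^T\|u'\|^2dt\le\TV(u(0))$.

The following refinement of the variational inequality in \cite{GSTU,Ta} is a discrete form of the uniqueness argument in \cite{GLM1}.

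\begin{proposition}\label{prop:evi}
For a.e.\ $t$ and all $v\in M_\Delta$,
\[
 \langle u',u-v\rangle+\TV(u)-\TV(v)\le2C_M^2\Lambda\|Du\|_\infty\|u-v\|^2 .
\]
\end{proposition}
\begin{proof}
Take $Y=v-u-\nu$ in \eqref{eq:flow}, where $\nu=P_u^\perp(v-u)$. The left side is then at most $-\int_Ez\cdot D\nu$. By \eqref{eq:CM} and \eqref{eq:flow}, $|z\cdot D\nu|\le2C_M^2|Du|[u-v]^2$. Now use \eqref{eq:Lambda}.
\end{proof}

\section{Numerical scheme}\label{sec:scheme}
\subsection{The algorithm and its Rothe interpolation}
\begin{algorithm}[Modified minimizing movement scheme \cite{GSTU}]
Let $u_0\in M_\Delta$ and $\tau>0$. For $n=0,1,\dots$:
\begin{enumerate}
\item Let $X_n$ minimize $\tau\TV(u_n+X)+\frac12\|X\|^2$ over $X\in T_{u_n}M_\Delta$.
\item Set $u_{n+1}=\Exp_{u_n}(X_n)$.
\end{enumerate}
\end{algorithm}
With $t_n=n\tau$, the Rothe interpolation is $u_\tau(t_n+s\tau)=\Exp_{u_n}(sX_n)$ for $0\le s\le1$. We write
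\[
 w_n=u_n+X_n,\qquad J_n=|Du_n|+|Dw_n| .
\]
The minimizer is characterized by the existence of a calibration $z_n$ of $w_n$ with
\begin{equation}\label{eq:EL}
 \langle X_n,Y\rangle+\tau\int_Ez_n\cdot DY=0\qquad(Y\in T_{u_n}M_\Delta).
\end{equation}
Thus $|X_n|\le\Lambda\tau$. The choice $Y=X_n$ gives
\begin{equation}\label{eq:B}
 B_n:=\TV(u_n)-\TV(w_n)-\frac1\tau\|X_n\|^2=\int_E(|Du_n|-z_n\cdot Du_n)\ge0 .
\end{equation}
This is the counterpart of the estimator in \cite{NSV}. We measure the first step by the number $\eta\ge0$ with
\[
 \eta^2=\tau\bigl(\TV(u_0)-\TV(w_0)\bigr)=\tau B_0+\|X_0\|^2.
\]
Convexity gives $\eta^2\le\tau\Sl(u_0)\|X_0\|$, so
\begin{equation}\label{eq:eta}
 \eta\le\tau\Sl(u_0),\qquad\eta^2\le\tau\TV(u_0).
\end{equation}
If $|X_n|\le\delta_0$, Lemma~\ref{lem:exp} yields
\begin{equation}\label{eq:Drothe}
 |Du_\tau(t_n+s\tau)|\le(1-s)|Du_n|+s|Dw_n|+Cs^2[X_n]^2J_n ,
\end{equation}
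and $J_n\le C$. With \eqref{eq:Lambda} and \eqref{eq:B}, this recovers the energy dissipation of \cite{GSTU} in the form
\begin{equation}\label{eq:diss}
 \TV(u_\tau(t))\le\TV(u_n)\qquad\text{for }t\ge t_n,\text{ provided }\Lambda\tau\le c.
\end{equation}

\subsection{Error estimate}
\begin{theorem}[First-order error estimate]\label{thm:main}
Let $u$ be any solution of the discrete GK model. There is a constant $C$, depending only on $M$, such that for all $\tau>0$ and $t\ge0$,
\[
 \|u_\tau(t)-u(t)\|\le e^{C\Lambda t}\left(\|u_0-u(0)\|+C|\Omega|^{1/2}\Lambda\tau\right).
\]
\end{theorem}

\begin{remark}
The exponent in \eqref{eq:old} is $C_0=2C_M\mathrm{Lip}(\TV)(\min_\alpha|\Omega_\alpha|)^{-1/2}$. Evaluating $\TV$ on maps supported in one cell shows that $2C_M\Lambda\le C_0$ for every partition.
\end{remark}

The proof rests on an evolutionary variational inequality whose remainders are quadratic. We keep them in local form for use in Section~\ref{sec:mesh}:
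\[
 Q_n(v)=\int_E(J_n+|Dv|)\left([X_n]^2+[u_n-v]^2\right),\qquad
 \widetilde Q_n=\int_E(J_n+J_{n+1})\left([X_n]^2+[X_{n+1}]^2\right).
\]

\begin{proposition}\label{prop:key}
Suppose that $|X_j|\le\delta_0$ for $j\le n$. Then, for $v\in M_\Delta$ and $t_n<t<t_{n+1}$,
\begin{align}
 \langle u_\tau',u_\tau-v\rangle+\TV(u_\tau)-\TV(v)&\le\tfrac32B_n+CQ_n(v),\label{eq:EVI}\\
 \|X_n\|^2+\tau\sum_{j\le n}B_j&\le2\eta^2+C\tau\sum_{j<n}\widetilde Q_j.\label{eq:sumB}
\end{align}
\end{proposition}
\begin{proof}
We first draw two consequences from \eqref{eq:EL}. For $g\in H_\Delta$, the choice $Y=|g|^2X_n$ gives
\begin{equation}\label{eq:quartic}
 \frac1\tau\int_\Omega|X_n|^2|g|^2\le\int_E\left(|DX_n|[g]^2+2|Dg|[g][X_n]\right).
\end{equation}
Next let $\nu=P^\perp_{u_n}(v-u_n)$ and $Y=v-w_n-\nu$. By Lemma~\ref{lem:normal} on each edge and by \eqref{eq:B},
\begin{equation}\label{eq:step}
\begin{split}
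 \frac1\tau\langle X_n,w_n-v\rangle+\TV(w_n)-\TV(v)&=-\int_E(|Dv|-z_n\cdot Dv)-\int_Ez_n\cdot D\nu\\
 &\le\tfrac12B_n+CQ_n(v).
\end{split}
\end{equation}

Let $t=t_n+s\tau$. Pointwise,
\[
 \tau u_\tau'\cdot(u_\tau-v)=X_n\cdot(u_n+sX_n-v)+X_n\cdot(u_\tau-u_n-sX_n)+(\tau u_\tau'-X_n)\cdot(u_\tau-v).
\]
By \eqref{eq:geo}, the second term is at most $C|X_n|^4$. Splitting the third into tangential and normal parts at $u_\tau$ bounds it by $C|X_n|^3|u_\tau-v|+C|X_n|^2|u_\tau-v|^2$. We apply \eqref{eq:quartic} with $g=X_n$ and $g=u_n-v$ and obtain
\[
 \langle u_\tau',u_\tau-v\rangle\le\frac1\tau\langle X_n,w_n-v\rangle-\frac{1-s}\tau\|X_n\|^2+CQ_n(v).
\]
By \eqref{eq:Drothe} and \eqref{eq:B},
\[
 \TV(u_\tau)\le\TV(w_n)+(1-s)\Bigl(B_n+\frac1\tau\|X_n\|^2\Bigr)+CQ_n(v).
\]
These two inequalities and \eqref{eq:step} prove \eqref{eq:EVI}.

For $j<n$, use \eqref{eq:step} at step $j$ with $v=u_{j+2}$. We have $Q_j(u_{j+2})\le C\widetilde Q_j$, so \eqref{eq:Drothe} gives
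\begin{align*}
 B_{j+1}+\frac1\tau\|X_{j+1}\|^2&=\TV(u_{j+1})-\TV(w_{j+1})\le\TV(w_j)-\TV(u_{j+2})+C\widetilde Q_j\\
 &\le\frac1\tau\langle X_j,u_{j+2}-w_j\rangle+\tfrac12B_j+C\widetilde Q_j .
\end{align*}
Write $u_{j+2}-w_j=X_{j+1}+(u_{j+1}-w_j)+(u_{j+2}-w_{j+1})$. Then \eqref{eq:geo} with $q=u_j$ shows that
\[
 X_j\cdot(u_{j+2}-w_j)\le\tfrac12|X_j|^2+\tfrac12|X_{j+1}|^2+C(|X_j|^4+|X_{j+1}|^4).
\]
Using \eqref{eq:quartic} for the fourth powers, we arrive at
\[
 \|X_{j+1}\|^2+2\tau B_{j+1}\le\|X_j\|^2+\tau B_j+C\tau\widetilde Q_j .
\]
Summation gives \eqref{eq:sumB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The error never exceeds $|\Omega|^{1/2}\operatorname{diam}M$, so we may assume that $\Lambda\tau\le c$ with $c$ small. Then $|X_n|\le\delta_0$ and $J_n\le C$, whence $\widetilde Q_j\le C\Lambda(\|X_j\|^2+\|X_{j+1}\|^2)$. By \eqref{eq:sumB} and the discrete Gronwall inequality,
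\[
 \|X_n\|^2+\tau\sum_{j\le n}B_j\le C\eta^2e^{C\Lambda t_n}.
\]
Add \eqref{eq:EVI} with $v=u(t)$ to Proposition~\ref{prop:evi} with $v=u_\tau(t)$. On $(t_n,t_{n+1})$ this gives
\[
 \frac d{dt}\|u_\tau-u\|^2\le C\Lambda\|u_\tau-u\|^2+3B_n+C\Lambda\|X_n\|^2 .
\]
Hence $\|u_\tau(t)-u(t)\|^2\le e^{C\Lambda t}(\|u_0-u(0)\|^2+C\eta^2)$. Finally, $\eta\le|\Omega|^{1/2}\Lambda\tau$ by \eqref{eq:eta}.
\end{proof}

\section{Estimates independent of the mesh}\label{sec:mesh}
In this section $\Omega=(0,1)^k$ is divided into cubes of side $h$, and $\tau\le1$. We fix $T>0$, $L\ge1$ and an arbitrary integer $m\ge1$, taking $m=1$ if $k=1$. We assume that
\begin{equation}\label{eq:cfl}
 k=1\qquad\text{or}\qquad\tau^m\le h .
\end{equation}
Constants may now depend on $M,k,T,L,m$, but not on $h$ or $\tau$.

\subsection{Error estimates}
\begin{theorem}[Mesh-independent error estimate]\label{thm:mesh}
Let $u$ solve the discrete GK model with $u(0)=u_0$. If $k=1$, assume that $|Du_0|\le Lh$. If $k\ge2$, assume that $|Du(t)|\le Lh$ for $0\le t\le T$. Then, under \eqref{eq:cfl},
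\[
 \max_{0\le t\le T}\|u_\tau(t)-u(t)\|\le C\min\left\{(1+\Sl(u_0))\,\tau,\ \sqrt\tau\right\}.
\]
\end{theorem}

\begin{remark}
The slope of the datum also appears in the unconstrained estimates \cite{NSV,Ru}. It stays bounded as $h\to0$ for natural data. For example, let $k=1$ and let $u_0$ consist of the midpoint values of a Lipschitz curve $\su_0$. Suppose that some Lipschitz field $Z$ satisfies $|Z|\le1$, $Z\cdot\su_0'=|\su_0'|$ and $Z(0)=Z(1)=0$. Then $u_0$ has a calibration equal to $Z(ih)+O(h)$ at the node $ih$, so $\Sl(u_0)=O(1)$.
\end{remark}

\begin{definition}
An $M$-valued map $\su\in W^{1,2}(0,T;L^2(\Omega;\RR^\ell))$ with bounded spatial gradient is a \emph{Lipschitz solution of the constrained $\ell^1$-TV flow} if, for a.e.\ $t$, there is $Z=(Z_1,\dots,Z_k)$ with $\operatorname{div}Z\in L^2$ and zero normal trace such that
\[
 \su_t=\pi_\su\operatorname{div}Z,\qquad Z_j\in T_\su M,\qquad|Z_j|\le1,\qquad Z_j\cdot\partial_j\su=|\partial_j\su|\qquad\text{a.e.\ in }\Omega .
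\]
\end{definition}
For $k=1$ this is the usual constrained TV flow. In that case, if $M$ is smooth, such a solution exists for all times and every Lipschitz datum \cite[Lemma 1.4]{GLM2}. Let $A$ denote averaging over the cells, and $\Pi$ the nearest point projection onto $M$.

\begin{theorem}[Convergence to the continuum flow]\label{thm:cont}
Let $\su$ be a Lipschitz solution. For sufficiently small $h$, put $u_0=\Pi(A\su(0))$. Then, under \eqref{eq:cfl},
\[
 \max_{0\le t\le T}\|u_\tau(t)-\su(t)\|\le C(\sqrt\tau+\sqrt h),
\]
where $C$ may also depend on $\su$. The solution of the discrete GK model with datum $u_0$ satisfies $\max_{0\le t\le T}\|u(t)-\su(t)\|\le C\sqrt h$.
\end{theorem}

Both theorems follow from one stability statement.

\begin{proposition}\label{prop:ws}
Let $U\in W^{1,2}(0,T;M_\Delta)$ satisfy $U(0)=u_0$ and
\begin{equation}\label{eq:U1}
 |DU(t)|\le Lh,\qquad|U(t)-U(s)|^2\le L|t-s|,\qquad\int_0^T\|U'\|^2dt\le L .
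\end{equation}
Suppose that, for a.e.\ $t$ and all $v\in M_\Delta$,
\begin{equation}\label{eq:U2}
 \langle U',U-v\rangle+\TV(U)-\TV(v)\le L\|U-v\|^2+\rho(t),
\end{equation}
where $\rho\ge0$ and $\varepsilon:=\int_0^T\rho\,dt\le Lh$. Then, under \eqref{eq:cfl},
\[
 \max_{0\le t\le T}\|u_\tau(t)-U(t)\|^2\le C(\tau^2+\eta^2+\varepsilon).
\]
\end{proposition}

\subsection{A Caccioppoli inequality}
To use Proposition~\ref{prop:key}, we must bound the integral of $J_n$ against the squared error. The idea of testing with a convex function of the distance, on a range where curvature is negligible, comes from the regularity theory of harmonic maps. There are two further difficulties here: $U'$ need not be bounded, and the remainders couple different time levels. We meet the first by averaging the convex function in time, and the second by a weight that varies slowly in $n$.

Let $U$ satisfy \eqref{eq:U1} and $U(0)=u_0$, and extend it to $\RR$ by its endpoint values. Fix $N\ge1$. For $0\le n<N$ define, cell by cell,
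\[
 f_n=w_n-U(t_n),\qquad\omega_n=\max_{t_n\le t\le t_{n+1}}|U(t)-U(t_n)|,\qquad R_n=\max_{0\le j<N}2^{-|n-j|}\max(|f_j|,\omega_j).
\]
Then $\omega_n^2\le L\tau$, $|D\omega_n|\le2Lh$ and $R_{n\pm1}\le2R_n$. Sums without limits run over $0,\dots,N-1$. Put
\[
 \cI_p=\tau\sum_n\int_\Omega(|f_n|^p+\omega_n^p).
\]

\begin{lemma}\label{lem:cacc}
For each even integer $p\ge2$ there are $\delta_p\in(0,\delta_0]$ and $C$, depending only on $M,k,L,p$, with the following property. If
\begin{equation}\label{eq:small}
 |f_n|+|X_n|\le\delta\qquad(0\le n<N)
\end{equation}
for some $\delta\le\delta_p$, then $|X_n|\le6R_n$ and
\[
 \max_n\int_\Omega|f_n|^{p+2}+\tau\sum_n\int_E(J_n+h)[R_n]^p\le C\cI_p .
\]
\end{lemma}
\begin{proof}
The constants below do not depend on $\delta$. We have $X_0=f_0$ and
\begin{equation}\label{eq:df}
 f_n-f_{n-1}=X_n+(u_n-w_{n-1})-(U(t_n)-U(t_{n-1})).
\end{equation}
So $|X_n|\le5R_n+C\delta|X_{n-1}|$, and induction gives $|X_n|\le6R_n$ for small $\delta$. By the definition of $R_n$ and by \eqref{eq:Lambda},
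\begin{equation}\label{eq:RI}
 \tau\sum_n\Bigl(\int_\Omega R_n^p+h\int_E[R_n]^p\Bigr)\le C\cI_p .
\end{equation}
Set
\[
 \cA=\sum_n\Bigl(\tau\int_E[f_n]^p|Dw_n|+\int_\Omega|X_n|^2(|f_n|+|X_n|)^p\Bigr),\qquad\cB=\tau\sum_n\int_E[R_n]^pJ_n .
\]
For small $\delta$, the lemma follows from \eqref{eq:RI} and the two inequalities
\begin{equation}\label{eq:AB}
 \max_n\int_\Omega|f_n|^{p+2}+\cA\le C\cI_p+C\delta\cB,\qquad\cB\le C(\cA+\cI_p).
\end{equation}

\emph{Step 1: a convex function.}
Choose a smooth convex $\chi$ with $\chi(a)=0$ for $a\le1$ and $\chi(a)=a-2$ for $a\ge3$. On each cell define, for $x\in\RR^\ell$,
\[
 \Phi(x,t)=\int_\RR\sigma^{p/2}\chi(a)\,ds,\qquad\sigma=|t-s|,\qquad a=\frac{|x-U(s)|^2}{4L\sigma}.
\]
Put $r=|x-U(t)|$. By \eqref{eq:U1}, $a>1$ implies $L\sigma\le r^2$ and $|x-U(s)|\le2r$, while $25L\sigma\le r^2$ implies $a\ge4$.

The $x$-gradient of the integrand is $\kappa_s\,(x-U(s))$, where $\kappa_s=\sigma^{p/2-1}\chi'(a)/(2L)$. Its Hessian $H_s$ satisfies $0\le H_s\le C\sigma^{p/2-1}I$, and equals $\sigma^{p/2-1}I/(2L)$ when $a\ge4$. Its $t$-derivative has modulus
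\[
 \sigma^{p/2-1}\left|\tfrac p2\chi(a)-a\chi'(a)\right|\le\sigma^{p/2-1}\left((\tfrac p2-1)a+C\right),
\]
where the term containing $a$ is absent for $p=2$. Integration in $s$ gives $\Phi(U(t),t)=0$ and
\begin{equation}\label{eq:Phi}
 \Phi\ge cr^{p+2},\quad|\nabla\Phi|\le Cr^{p+1},\quad|\partial_t\Phi|\le Cr^p,\quad\int H_s\,ds\ge cr^pI,\quad\int|H_s|\,ds\le Cr^p .
\end{equation}
Only the H\"older bound on $U$ was used here.

\emph{Step 2: the first inequality in \eqref{eq:AB}.}
Let $\Psi=\nabla\Phi(w_n,t_n)$. Taking $Y=P_{u_n}\Psi$ in \eqref{eq:EL} gives
\begin{equation}\label{eq:test}
 \langle X_n,\Psi\rangle+\tau\int_Ez_n\cdot D\Psi=\tau\int_Ez_n\cdot D(P^\perp_{u_n}\Psi).
\end{equation}
By Taylor's formula and \eqref{eq:Phi},
\begin{align*}
 X_n\cdot\Psi&\ge\Phi(w_n,t_n)-\Phi(u_n,t_n)+c|X_n|^2(|f_n|+|X_n|)^p,\\
 \Phi(u_{n+1},t_{n+1})&\le\Phi(w_n,t_n)+C|X_n|^2(|f_n|+|X_n|)^{p+1}+C\tau R_n^p .
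\end{align*}
For small $\delta$, the last term of the first line absorbs the middle term of the second.

On an edge, interpolate $w_n$ and $U(s)$ linearly between the two cells, with parameter $\theta\in[0,1]$. This preserves the H\"older bound, and
\[
 D\Psi=\int_0^1\!\!\int_\RR H_s^\theta\,(Dw_n-DU(s))\,ds\,d\theta .
\]
We have $z_n=Dw_n/|Dw_n|$ where $Dw_n\ne0$, and $\int_0^1|f_n^\theta|^pd\theta\ge c[f_n]^p$. Therefore \eqref{eq:Phi} yields
\[
 z_n\cdot D\Psi\ge c[f_n]^p|Dw_n|-Ch[f_n]^p .
\]

Since $X_n$ is tangent, $P^\perp_{u_n}\Psi=-\int\kappa_s\nu_s\,ds$ with $\nu_s=P^\perp_{u_n}(U(s)-u_n)$. On a given edge only those $s$ with $L\sigma\le[f_n]^2$ contribute. For them $[U(s)-u_n]\le2G$, where $G=[f_n]+[X_n]$. By \eqref{eq:CM} and Lemma~\ref{lem:normal},
\[
 [\nu_s]\le CG^2,\qquad|D\nu_s|\le CG(|Du_n|+h).
\]
The function $\xi\mapsto\chi'(|\xi|^2)$ is bounded and Lipschitz, so
\[
 [\kappa_s]\le C\sigma^{p/2-1},\qquad|D\kappa_s|\le C\sigma^{(p-3)/2}(|Dw_n|+h).
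\]
The product rule and integration in $s$ now give
\[
 |D(P^\perp_{u_n}\Psi)|\le CG^{p+1}(J_n+h)\le C\delta[R_n]^p(J_n+h).
\]
Insert these estimates in \eqref{eq:test} and sum from $0$ to an arbitrary index. Since $\Phi(u_0,0)=0$, the first inequality in \eqref{eq:AB} follows from \eqref{eq:RI} and \eqref{eq:Phi}.

\emph{Step 3: the second inequality in \eqref{eq:AB}.}
Let $\phi_n=(R_n-|f_n|)^p$ and take $Y=\phi_nP_{u_n}f_n$ in \eqref{eq:EL}. Here $P_{u_n}f_n=f_n+\nu_{t_n}$, and $|D\nu_{t_n}|\le C\delta(J_n+h)$ by Lemma~\ref{lem:normal}. In the product rule for $DY$, evaluate $\phi_n$ on the cell where it is larger. This gives
\begin{equation}\label{eq:lag}
 \tau\int_E[\phi_n]|Dw_n|\le\int_\Omega\phi_n|X_n||f_n|+\tau\int_E[f_n]|D\phi_n|+C\tau\int_E[R_n]^p(h+\delta J_n).
\end{equation}

Consider a cell where $\phi_n>0$. Either $R_n=2^{-|n-j|}\omega_j$ for some $j$, or $R_n=2^{-|n-j|}|f_j|$ for some $j\ne n$. In the second case $|f_j|\ge2|f_n|$, so $|f_j|\le2|f_j-f_n|$. By \eqref{eq:df}, in both cases
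\[
 R_n\le C\sum_i2^{-|n-i|}(|X_i|+\omega_i).
\]
We have $\phi_n|X_n||f_n|\le6R_n^{p+2}$ and $\omega_i^2\le L\tau$. Young's convolution inequality thus gives
\[
 \sum_n\int_\Omega\phi_n|X_n||f_n|\le C\sum_i\int_\Omega(|X_i|^{p+2}+\omega_i^{p+2})\le C(\cA+\cI_p).
\]

Next, for any $\vartheta>0$,
\begin{align*}
 [f_n]|D\phi_n|&\le p[f_n][R_n]^{p-1}(|DR_n|+|Dw_n|+Lh)\\
 &\le p[R_n]^p(|DR_n|+Lh)+\left(\vartheta[R_n]^p+C_\vartheta[f_n]^p\right)|Dw_n| .
\end{align*}
Since $R_n^{p+1}$ is a maximum of finitely many functions,
\[
 [R_n]^p|DR_n|\le|D(R_n^{p+1})|\le C\sum_j2^{-|n-j|}\left([f_j]^p|Dw_j|+h[R_j]^p\right).
\]
Sum \eqref{eq:lag} over $n$, use $[R_n]^p\le2^p([\phi_n]+[f_n]^p)$, and take $\vartheta=2^{-p-1}$. We obtain
\[
 \tau\sum_n\int_E[R_n]^p|Dw_n|\le C(\cA+\cI_p)+C\delta\cB .
\]
Finally, $|Du_0|\le Lh$ and $R_{n+1}\le2R_n$, while \eqref{eq:Drothe} gives $|Du_{n+1}|\le|Dw_n|+C\delta^2J_n$. Hence $\cB\le C(\cA+\cI_p)+C\delta\cB$, and the last term is absorbed for small $\delta$.
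\end{proof}

\subsection{Stability}
We remove the assumption \eqref{eq:small} by finitely many steps of Moser's iteration and a continuity argument in $\tau$.

\begin{proof}[Proof of Proposition~\ref{prop:ws}]
We may assume that $\mu:=\tau+\varepsilon$ is below a small constant, since otherwise the claim follows from the boundedness of $M$. Let $p_0=2$, $p_{i+1}=2p_i+4$ and $q_i=(1+1/k)^i$. Fix $i_*$ with $q_{i_*}\ge km+1$, and let $\delta=\min_{i\le i_*}\delta_{p_i}$. In the first two steps, $N$ is any integer such that $t_{N-1}<T$ and \eqref{eq:small} holds.

\emph{Step 1: the $L^2$ bound.}
For $n<N$ put
\[
 y_n=\|X_n\|^2+\max_{0\le t\le\min(t_{n+1},T)}\|u_\tau(t)-U(t)\|^2 .
\]
Apply Lemma~\ref{lem:cacc} with $p=2$ and with $n+1$ in place of $N$. For $t_j\le t\le t_{j+1}$ we have $|u_j-U(t)|\le8R_j$, so
\[
 Q_j(U(t))\le C\int_E(J_j+h)[R_j]^2\quad(j\le n),\qquad\sum_{j<n}\widetilde Q_j\le C\sum_{j\le n}\int_EJ_j[R_j]^2 .
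\]
Moreover $\|f_j\|^2\le2y_j$, and $\tau\sum_j\|\omega_j\|^2\le\tau^2\int_0^T\|U'\|^2dt\le L\tau^2$. Add \eqref{eq:EVI} with $v=U(t)$ to \eqref{eq:U2} with $v=u_\tau(t)$, integrate, and use \eqref{eq:sumB}. The result is
\[
 y_n\le C(\tau^2+\eta^2+\varepsilon)+C\tau\sum_{j\le n}y_j .
\]
As $\tau$ is small, Gronwall's inequality gives
\begin{equation}\label{eq:yn}
 y_n\le C(\tau^2+\eta^2+\varepsilon).
\end{equation}
Since $\eta^2\le kL\tau$ by \eqref{eq:eta}, it follows that $\cI_2\le C\mu$.

\emph{Step 2: the maximum bound.}
Let $p=p_i$ with $i\le i_*$, and let $k'=k/(k-1)$, with $k'=\infty$ for $k=1$. The Sobolev inequality in $BV(\Omega)$ and Lemma~\ref{lem:cacc} give
\begin{equation}\label{eq:sob}
 \tau\sum_n\bigl\||f_n|^{p+1}\bigr\|_{L^{k'}}\le C\cI_p,\qquad\max_n\int_\Omega|f_n|^{p+2}\le C\cI_p .
\end{equation}
By H\"older's inequality, $\tau\sum_n\int_\Omega|f_n|^{p+1+(p+2)/k}\le C\cI_p^{1+1/k}$. Also $|f_n|\le1$, $\omega_n^2\le L\tau$ and $p_i/2\ge q_i$. Induction therefore gives $\cI_{p_i}\le C\mu^{q_i}$ for $i\le i_*$.

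Now take $p=p_{i_*}$. If $\tau^m\le h$, then $\mu^m\le Ch$, and the second part of \eqref{eq:sob} gives
\[
 \|f_n\|_\infty^{p+2}\le Ch^{-k}\mu^{km+1}\le C\mu .
\]
Otherwise $k=1$ and $\tau>h$. Then $\mu\le C\tau$, and the first part gives $\|f_n\|_\infty^{p+1}\le C\mu^2/\tau\le C\mu$. Since $|X_n|\le6R_n$ and $\mu$ is small, in both cases \eqref{eq:small} holds with $\delta/2$ in place of $\delta$.

\emph{Step 3: continuity.}
Fix $N=\lceil T/\tau\rceil$. For $0<\tau'\le\tau$, perform $N$ steps of size $\tau'$, and let $\Theta(\tau')$ be the resulting maximum of $|f_n|+|X_n|$ over all cells and all $n<N$. The unique minimizer $X_n$ depends continuously on $(\tau',u_n)$, so $\Theta$ is continuous. As $|X_n|\le\Lambda\tau'$, we have $\Theta(\tau')\to0$ when $\tau'\to0$. Condition \eqref{eq:cfl} holds for $\tau'$, so Steps 1 and 2 show that $\Theta(\tau')\le\delta$ implies $\Theta(\tau')\le\delta/2$. Hence $\Theta(\tau)\le\delta/2$, and \eqref{eq:yn} proves the proposition.
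\end{proof}

\subsection{Proofs of the error estimates}
In one dimension we need a discrete substitute for the gradient bound of \cite{GLM2}. Individual jumps can grow in the GK model, so we estimate their local averages.

\begin{lemma}\label{lem:lip}
If $k=1$ and $|Du(0)|\le Lh$, then the solution of the discrete GK model satisfies $|Du(t)|\le eLh\exp(6eC_M^2Lt)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Number the cells $1,\dots,1/h$, and let edge $j$ join cells $j$ and $j+1$. Put $d_j=|u^{j+1}-u^j|$, and set $d_j=0$ and $z^j=0$ for all other $j\in\mathbb Z$. By \eqref{eq:flow}, $h\dot u^j=\pi_{u^j}(z^j-z^{j-1})$. Fix a time at which the properties stated with \eqref{eq:flow} hold.

In an interval $I$ of edges, let $a$ and $b$ be the first and last indices with $d_j>0$. Summation by parts gives
\[
 \sum_{j\in I}\dot d_j=z^b\cdot\dot u^{b+1}-z^a\cdot\dot u^a-h\sum_{j=a+1}^b|\dot u^j|^2 .
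\]
If there are no such indices, the left side is zero. Let $b+1,\dots,b+n$ be the maximal run of cells with the value $u^{b+1}$. These cells share the velocity $\pi(z^{b+n}-z^b)/(nh)$, where $\pi=\pi_{u^{b+1}}$. If the run reaches the boundary, then $z^b\cdot\dot u^{b+1}\le0$. Otherwise
\[
 z^b\cdot\dot u^{b+1}\le\frac{1-|\pi z^b|^2}{nh}\le\frac{C_M^2d_b^2}{nh},
\]
and at most $n$ right endpoints of $I$ lead to this $b$. The left end is symmetric.

For an integer $K\ge1$ and $i\in\mathbb Z$, let
\[
 S_i=\frac1K\sum_{r=0}^{K-1}\sum_{|j-i|\le r}d_j=\sum_j\Bigl(1-\frac{|j-i|}K\Bigr)_+d_j .
\]
With $g=\max_jd_j/h$, the preceding bounds give
\[
 \dot S_i\le\frac{2C_M^2}{Kh}\sum_{|j-i|<K}d_j^2\le\frac{2C_M^2g}K(S_{i-K}+S_i+S_{i+K}).
\]
Since $d_i\le S_i$ and $S_i(0)\le KLh$, we get $g(t)\le KL\exp\bigl(6C_M^2K^{-1}\int_0^tg\bigr)$ for every $K$. The choice $K=1+\lfloor6C_M^2\int_0^tg\rfloor$ yields $g(t)\le eL(1+6C_M^2\int_0^tg)$. Gronwall's inequality completes the proof.
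\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
We apply Proposition~\ref{prop:ws} to $U=u$, with $\rho=0$ and a larger $L$. The bound $|Du|\le Ch$ holds by hypothesis or by Lemma~\ref{lem:lip}. Proposition~\ref{prop:evi} then gives \eqref{eq:U2}, and $\int_0^T\|u'\|^2dt\le\TV(u_0)\le C$.

It remains to prove the H\"older bound, for which we may assume $0<|t-s|\le1$. By \eqref{eq:flow}, $\dot u^\alpha=h^{-1}\sum_{\gamma\ni\alpha}\pm z^\gamma+O(1)$. Average this over a cube of $K^k$ cells containing a given cell. The interior edges cancel, so the average has speed at most $C/(Kh)$. The average differs from the value in the given cell by at most $C(K-1)h$. Hence
\[
 |u(t)-u(s)|\le C(K-1)h+\frac{C|t-s|}{Kh}.
\]
Taking $K=\lceil|t-s|^{1/2}/h\rceil$ completes the verification of \eqref{eq:U1}. The theorem follows from Proposition~\ref{prop:ws} and \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
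Differentiating $\pi^\perp_\su Z_j=0$ shows that the normal field $\su_t-\operatorname{div}Z$ is bounded. Averaging over cubes of side $|t-s|^{1/2}$, as above, gives $|\su(t)-\su(s)|^2\le C|t-s|$. For $v\in M_\Delta$, even reflection and mollification of $v$ give $-\langle\operatorname{div}Z,v\rangle\le\TV(v)$. With \eqref{eq:CM} we obtain
\begin{equation}\label{eq:contEVI}
 \langle\su_t,\su-v\rangle+\sum_j\int_\Omega|\partial_j\su|-\TV(v)\le C\|\su-v\|^2 .
\end{equation}

Let $U=\Pi(A\su)$. It satisfies \eqref{eq:U1} for a suitable $L$, and $|U-\su|\le Ch$. Since $A\su-U=P_U^\perp A(\su-U)$, \eqref{eq:CM} gives $|A\su-U|\le Ch^2$. Writing differences of cell averages as integrals of $\partial_j\su$, we find
\[
 \TV(U)\le\TV(A\su)+Ch\le\sum_j\int_\Omega|\partial_j\su|+Ch .
\]
Near $M$ the map $\Pi$ is $C^1$, with derivative $\pi_{\Pi(x)}+O(|x-\Pi(x)|)$ at $x$. As $\su_t$ is tangent at $\su$, this implies $\|U'-A\su_t\|\le Ch\|\su_t\|$. Consequently
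\[
 \langle U',U-v\rangle\le\langle\su_t,\su-v\rangle+Ch\|\su_t\| .
\]
Thus \eqref{eq:contEVI} gives \eqref{eq:U2} with $\rho=Ch(1+\|\su_t\|)$. Proposition~\ref{prop:ws} and \eqref{eq:eta} prove the first assertion. For the second, let $\tau\to0$ and use Theorem~\ref{thm:main}.
\end{proof}

\section{Optimality: an example with $M=S^{\ell-1}$}\label{sec:example}
For equal initial data on a grid of width $h$ in $(0,1)^k$, Theorem~\ref{thm:main} bounds the error by $C\min\{1,(\tau/h)e^{Ct/h}\}$. We now prove a lower bound of the same form.

\begin{theorem}[Lower bound]\label{thm:sharp}
Let $M=S^{\ell-1}$ with $\ell\ge2$, and divide $(0,1)^k$ into cubes of side $h$, where $1/h$ is a multiple of $3$. There are an absolute constant $c>0$ and a datum $u_0=u(0)$ such that
\[
 \|u_\tau(t)-u(t)\|\ge c\min\Bigl\{1,\ \frac\tau h\,e^{t/(2h)}\Bigr\}\qquad\text{for all }t\ge h\text{ and }0<\tau\le ch .
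\]
\end{theorem}

The exact solution will stop at an unstable equilibrium, which the scheme misses by an amount of order $\tau/h$.

\begin{proof}
\emph{Step 1: reduction.}
It suffices to treat three unit cells in a row with $M=S^1\subset\mathbb C$, and to prove the bound $c\min\{1,\tau e^{t/2}\}$ for $t\ge1$ and small $\tau$. Indeed, regard $S^1$ as a great circle, and repeat the three values along the $x_1$-axis in the pattern $1,2,3,3,2,1,\dots$. Set the calibrations to zero on all new edges. Then \eqref{eq:flow} and \eqref{eq:EL} hold on the grid, with time and step size multiplied by $h$.

\emph{Step 2: the exact solution.}
Write $u^j=e^{i\theta_j}$ and
\[
 a=\theta_2-\theta_1,\qquad b=\theta_3-\theta_2-\pi,\qquad y=b+\tfrac a2 .
\]
For small $a,b$ we have $\TV=2|\sin\frac a2|+2\cos\frac b2$. While $a>0$, the flow is
\begin{equation}\label{eq:ode}
 \theta_1'=\cos\tfrac a2,\qquad\theta_2'=-\cos\tfrac a2-\sin\tfrac b2,\qquad\theta_3'=\sin\tfrac b2 .
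\end{equation}
Fix a small $\epsilon>0$. Define $u_0$ by solving \eqref{eq:ode} backward from $\theta(\epsilon)=(0,0,\pi)$. On $[0,\epsilon]$,
\begin{equation}\label{eq:exact}
 a'=-2+O(\epsilon),\qquad y'=\tfrac32\sin\tfrac b2,\qquad y''=\tfrac34+O(\epsilon),\qquad y(\epsilon)=y'(\epsilon)=0 .
\end{equation}
For $t\ge\epsilon$ the solution is the equilibrium $(1,1,-1)$, which has $\TV=2$. All implied constants in this proof are absolute, and $\tau$ is small in terms of $\epsilon$.

\emph{Step 3: the scheme.}
Write $X_n^j=ix_ju_n^j$. Then $|x_j|\le2\tau$, and one step adds $x_j$ to $\theta_j$. With $\sigma=\sin\frac{a_n}2$ and $\kappa=\cos\frac{a_n}2$, a direct computation gives
\[
 |w_n^2-w_n^1|=\sqrt{P^2+Q^2},\qquad P=2\sigma+(x_2-x_1)\kappa,\qquad Q=(x_1+x_2)\sigma .
\]
On the other edge, the same formula gives the smooth function
\[
 |w_n^3-w_n^2|=2\cos\tfrac{b_n}2-(x_3-x_2)\sin\tfrac{b_n}2+\tfrac14(x_2+x_3)^2\cos\tfrac{b_n}2+O(|x|^3).
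\]
Put $g=\frac12(x_2+x_3)\cos\frac{b_n}2$. For some subgradient $(\xi,\zeta)$ of the Euclidean norm at $(P,Q)$, the optimality conditions are
\begin{equation}\label{eq:x}
\begin{aligned}
 x_1/\tau&=\kappa\xi-\sigma\zeta,\\
 x_2/\tau&=-\kappa\xi-\sigma\zeta-\sin\tfrac{b_n}2-g+O(\tau^2),\\
 x_3/\tau&=\sin\tfrac{b_n}2-g+O(\tau^2).
\end{aligned}
\end{equation}
Hence
\begin{equation}\label{eq:y}
 y_{n+1}-y_n=\tau\left(\tfrac32\sin\tfrac{b_n}2-\tfrac g2+\sigma\zeta\right)+O(\tau^3).
\end{equation}

\emph{Step 4: before the first two cells merge.}
Suppose that $a_n\ge10\tau$ and $a_n,b_n=O(\epsilon)$. Then $P\ge\sigma$ and $|Q|\le4\tau\sigma$, so $\zeta=O(\tau)$ and $\xi=1+O(\tau^2)$. Thus \eqref{eq:x} is an Euler step for \eqref{eq:ode} up to $O(\tau^2)$. Let $n_1$ be the largest index with $t_{n_1}\le\epsilon-11\tau$. Since $a(t)\ge\epsilon-t$, induction shows that for $n\le n_1$ the numerical angles differ from the exact ones by $O(\epsilon\tau)$, and that $a_n\ge10\tau$.

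In this range $g=-\tau/2+O(\epsilon\tau)$ and $\sigma\zeta=O(\epsilon\tau)$. By \eqref{eq:y} and \eqref{eq:exact},
\begin{align*}
 y_{n+1}-y_n&=\tau y'(t_n)+\tfrac14\tau^2+O(\epsilon\tau^2),\\
 y(t_{n+1})-y(t_n)&=\tau y'(t_n)+\tfrac38\tau^2+O(\epsilon\tau^2).
\end{align*}
Summing, and using $y(t_{n_1})=O(\tau^2)$, we obtain
\begin{equation}\label{eq:miss}
 y_{n_1}=-\tfrac18\epsilon\tau+O(\epsilon^2\tau+\tau^2),\qquad|a_{n_1}|\le30\tau .
\end{equation}

\emph{Step 5: merging.}
Suppose that $|a_n|\le30\tau$ and $|y_n|\le\epsilon$. Then $a_{n+1}=P+O(\tau^3)$ and $Q=O(\tau^2)$. If $|P|\le2|Q|$, then $a_{n+1}=O(\tau^2)$. Otherwise $\xi$ has the sign of $P$ and $|\xi|\ge2/\sqrt5$, while \eqref{eq:x} gives $a_n=P+2\tau\xi+O(\epsilon\tau)$. In both cases
\[
 |a_{n+1}|\le\max\{|a_n|-\tau,\ C\tau^2\}.
\]
By \eqref{eq:y}, $y_n$ changes by $O(\tau^2)$ in the $30$ steps after $n_1$. So \eqref{eq:miss} gives $y_{n_2}\le-\epsilon\tau/10$ for $n_2=n_1+30$. From $n_2$ on we have $a_n=O(\tau^2)$, up to and including the first index $n_3$ with $|y_{n_3}|>\epsilon$.

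\emph{Step 6: escape.}
For $n_2\le n<n_3$ we have $x_2-x_1=a_{n+1}-a_n=O(\tau^2)$. By \eqref{eq:x}, $x_1+x_2$ and $x_3$ are $O(\tau|y_n|+\tau^2)$, and hence so is $g$. Therefore
\[
 y_{n+1}=y_n+\tfrac32\tau\sin\tfrac{y_n}2+O(\tau^2|y_n|+\tau^3).
\]
By induction, $-y_{n+1}\ge-e^{\tau/2}y_n\ge\epsilon\tau/10$. Along $u_\tau$ the quantity $y$ is affine between time nodes, and for $t_{n_2}\le t\le t_{n_3}$ it satisfies $|y|\le C\|u_\tau(t)-u(t)\|$. Since $t_{n_2}\le1$, the desired bound holds on this interval.

Finally, \eqref{eq:diss} shows that for $t\ge t_{n_3}$,
\[
 \TV(u_\tau(t))\le2\cos\tfrac\epsilon2+O(\tau^2)\le\TV(u(t))-\epsilon^2/5 .
\]
As $\TV$ is Lipschitz, the error is at least $c\epsilon^2$ at all these times.
\end{proof}

\appendix
\section{Proofs of the geometric lemmas}\label{sec:app}
\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $g_1,g_2$ be geodesics with initial data $(p,X)$ and $(q,Y)$. Put $y=g_1-g_2$ and $d=\max_{[0,1]}|y|$. We claim that
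\begin{equation}\label{eq:claim}
 |y(s)|\le|y(0)+s\dot y(0)|+Cx^2d\qquad(0\le s\le1).
\end{equation}
For small $x$ this gives $d\le2(|p-q|+|X-Y|)$, and the lemma follows. By rescaling, it suffices to prove \eqref{eq:claim} for $s=1$ and $y(1)\ne0$. Let $e=y(1)/|y(1)|$.

By \eqref{eq:CM}, $|\pi^\perp_{g_i(s)}e|\le C(d+x)$, so $|e\cdot\ddot y|\le Cx^2(d+x)$. If $x\le d$, Taylor's formula gives \eqref{eq:claim}.

If $d<x$, let $W$ be the parallel field along $g_1$ with $W(1)=\pi_{g_1(1)}e$. Then $|W|\le1$, and $\dot W$ is normal at $g_1$ with $|\dot W|\le Cx$. By \eqref{eq:CM},
\[
 \frac d{ds}(W\cdot y)=W\cdot\dot y+O(xd^2),\qquad\frac d{ds}(W\cdot\dot y)=-\dot W\cdot\dot g_2-W\cdot\ddot g_2=O(x^2d).
\]
Thus $W(1)\cdot y(1)=W(0)\cdot(y(0)+\dot y(0))+O(x^2d)$. Also $W(1)\cdot y(1)=|y(1)|(1-|\pi^\perp_{g_1(1)}e|^2)\ge|y(1)|-Cd^3$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
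We may assume $d>0$. Let $e$ be the direction of the longer of the chords $p-q$ and $p'-q'$. Then $|z-e|^2\le2(1-z\cdot e)\le2b/d$, so \eqref{eq:CM} gives
\[
 \lambda:=\max(|\pi_p^\perp z|,|\pi_q^\perp z|)\le\sqrt{2b/d}+C(d+r).
\]
If $r\le d$, then \eqref{eq:CM} gives $|\nu|\le Cr^2\le Cdr$ and $|z\cdot\nu|\le C\lambda r^2$. If $d<r$, write
\[
 \nu=\pi_p^\perp\bigl((p'-q')-(p-q)\bigr)+(\pi_p^\perp-\pi_q^\perp)(q'-q).
\]
This gives $|\nu|\le Cdr$. Moreover $|\pi_p\nu|=|\pi_p\pi_q^\perp(q'-q)|\le Cdr^2$, so $|z\cdot\nu|\le C\lambda dr+Cdr^2$. In both cases $|z\cdot\nu|\le C\sqrt{bd}\,r+Cdr^2$, and Young's inequality finishes the proof.
\end{proof}

\end{document}
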